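# Bounding interaction skeletons with an explicit potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interaction skeletons are labelled trees with a reduction that abstracts the execution of higher-order programs. Clairambault bounded the length of this reduction by a tower of exponentials, using cut elimination in an auxiliary inductive system. We prove the same inequality directly, by writing down a natural number that decreases at every step.

The same potential gives the tight bound on visible interactions in game semantics. It also bounds linear head reduction of simply-typed terms, without η-expansion or λ-lifting. For this last application the original definition of the height of a term needs a correction, which we supply.

## 1. Introduction

The running time of a simply-typed program is at most a tower of exponentials whose height depends on the order of its types. Clairambault [4] isolated the combinatorics behind this fact in a rewriting rule on trees called *interaction skeletons*. His main result [4, Theorem 4.16] is that every reduction of a skeleton $a$ has length at most

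$$2_{\mathrm{ord}(a)-1}^{\ \mathrm{depth}(a)\log(\max(a)+1)} .$$

He then applies the analysis to game semantics and to linear head reduction.

We give a short proof of this theorem, with the same constants. We attach to a skeleton one number $u_k$ for each edge label $k$, each exponential in the one above it. A step along an edge labelled $d$ decreases $u_d$. It also creates an edge labelled $d-1$, whose cost is paid by the factor of two that the exponential has just gained. The decrease therefore propagates to $u_1$, which bounds the number of steps.

*Related works.* The proof in [4], which refines [3], adapts the expanded reduction trees of Schwichtenberg [9] and Beckmann [2]. It embeds a skeleton into a thread and then studies an inductive predicate through nine lemmas, including three on substitution and two on cut elimination. We need none of these constructions, although the product in our weight $c_r$ is the one in the main substitution lemma of [4].

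Vectors indexed by type levels, with each entry exponential in the one above, go back to Howard's ordinal assignment [7]; see also Wilken and Weiermann [10]. Our contribution is a vector of this kind for skeletons. Aschieri [1] bounds visible interactions by a different parameter, the backtracking level, which we do not consider. Our simulations are streamlined versions of those in [4, 6], and our lower bounds use the families of Church numerals from [2, 4].

*Outline.* Section 2 fixes notation. Sections 3.1 to 3.3 contain the whole proof of the main theorem, and Section 3.4 proves the sharper bound for skeletons with one edge. Sections 4 and 5 derive the applications to linear head reduction and to visible pointer structures, with matching lower bounds. The intermediate results of [4] on locally scoped terms are not needed, and we do not revisit them.

## 2. Preliminaries

### 2.1. Towers of exponentials

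We set $2_0^x=x$ and $2_{k+1}^x=2^{2_k^x}$. Logarithms are in base 2, and $\max\emptyset=0$. We write $F=2_k^{\Theta(g)}$ if there are $c,c'>0$ such that $2_k^{cg}\le F\le 2_k^{c'g}$ whenever all arguments are large enough.

### 2.2. Terms and their measures

This subsection is used only in Sections 4 and 5. We work in the simply-typed λ-calculus with one base type $o$ and a constant $*$ at each type. Bound variables are kept distinct from each other and from free ones. We write $\mathrm{id}=\lambda z^o.z$.

The **level** of a type is given by $\mathrm{lv}(o)=0$ and $\mathrm{lv}(A\to B)=\max(\mathrm{lv}(A)+1,\mathrm{lv}(B))$. A term has the level of its type, and its **order** $\mathrm{ord}(M)$ is the largest level of a subterm.

The **size** $|M|$ and the **height** $\mathrm h(M)$ equal 1 on variables and constants, and are unchanged by abstraction. If $K$ is not an application and $q\ge1$, then

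$$|KN_1\dots N_q|=1+|K|+\max_i|N_i|,\qquad \mathrm h(KN_1\dots N_q)=1+\max\bigl(\mathrm h(K),\max_i\mathrm h(N_i)\bigr).$$

By induction, $|M|\le 2^{\mathrm h(M)}-1$.

## 3. Skeletons and their potential

### 3.1. Skeletons and their reduction

A **skeleton** is a finite unordered tree with natural numbers on its nodes and edges. We write

$$a=n[\{d_1\}a_1,\dots,\{d_q\}a_q]$$

when the root is labelled $n$ and the **root edges**, labelled $d_i$, lead to the subtrees $a_i$. A leaf is denoted by its label. The largest edge label is $\mathrm{ord}(a)$, the largest node label is $\max(a)$, and the largest number of nodes on a branch is $\mathrm{depth}(a)$.

The skeleton $a\cdot_d b$ is $a$ with an extra root edge $\{d\}b$. We write $b\prec a$ when $b$ is obtained from $a$ by strictly lowering the root label and changing nothing else.

Reduction takes place at the root only. For $n\ge1$ and $d_i\ge1$,

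$$n[\{d_1\}a_1,\dots,\{d_q\}a_q]\ \leadsto\ a_i\cdot_{d_i-1}(n-1)[\{d_1\}a_1,\dots,\{d_q\}a_q].$$

It never increases the order. The **norm** $\mathcal N(a)$ is the supremum of the lengths of reductions from $a$.

### 3.2. The potential

Fix an integer $r\ge1$.

**Definition 3.1.** For $a=n[\{d_1\}a_1,\dots,\{d_q\}a_q]$ and $1\le k\le r$, define natural numbers

$$
\begin{aligned}
c_r(a)&=n\Bigl(1+\max_{d_i=r+1}c_r(a_i)\Bigr),\\
c_k(a)&=2^{u_{k+1}(a)}-1\qquad(k<r),\\
e_k(a)&=\max\Bigl(\max_{d_i=k}u_k(a_i),\ \max_{d_i>k}e_k(a_i)\Bigr),\\
u_k(a)&=c_k(a)+e_k(a).
\end{aligned}
$$

The recursion is on the tree and, for a given tree, downwards on $k$. The **potential** of $a$ is $u_1(a)$.

Informally, $c_k$ is the cost of the root at level $k$. The number $e_k$ is the largest cost of a subtree hanging from an edge labelled $k$ that is reached through higher edges.

Unfolding the definition, $u_k(a)$ is a function of $c_r(a),e_r(a),\dots,e_k(a)$, strictly increasing in each. This gives two facts.

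- **(F1)** Adding a root edge with label less than $k$ does not change $u_k$. Adding one with label at most $r$ does not change $c_r$.
- **(F2)** If $c_r(b)\le c_r(a)$ and $e_k(b)\le e_k(a)$ for all $k$, then $u_k(b)\le u_k(a)$ for all $k$, strictly if $c_r(b)<c_r(a)$.

In particular,

$$b\prec a\quad\Longrightarrow\quad e_k(a)=e_k(b)\le u_k(b)<u_k(a).\tag{1}$$

**Lemma 3.2 (Descent lemma).** *Let $b\prec a$ and $1\le d\le r+1$. Suppose that a skeleton $a'$ satisfies:*

*(i) $e_k(a')\le u_k(b)$ for all $1\le k<d$;*

*(ii) $u_d(a')<u_d(a)$ if $d\le r$, and $c_r(a')+c_r(b)<c_r(a)$ if $d=r+1$.*

*Then $u_1(a')<u_1(a)$.*

*Proof.* Consider the statements

$$(A_k):\ c_k(a')+c_k(b)<c_k(a),\qquad\qquad (B_k):\ u_k(a')<u_k(a).$$

For $k<d$, $(A_k)$ implies $(B_k)$, since by (i) and (1)

$$u_k(a')\le c_k(a')+u_k(b)=c_k(a')+c_k(b)+e_k(a)<u_k(a).$$

For $k\ge2$, $(B_k)$ implies $(A_{k-1})$. Indeed $u_k(a')$ and $u_k(b)$ are both at most $u_k(a)-1$, so

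$$c_{k-1}(a')+c_{k-1}(b)\le 2\bigl(2^{u_k(a)-1}-1\bigr)<c_{k-1}(a).$$

Hypothesis (ii) is $(B_d)$ or $(A_r)$. Alternating the two implications gives $(B_1)$. ∎

**Proposition 3.3.** *Let $b\prec a$, and let $\{d\}a_i$ be a root edge of $a$ with $1\le d\le r+1$. Then $u_1(a_i\cdot_{d-1}b)<u_1(a)$.*

*Proof.* We check the hypotheses of Lemma 3.2 for $a'=a_i\cdot_{d-1}b$.

(i) Let $k<d$. The root edges of $a_i$ contribute $e_k(a_i)\le e_k(a)$ to $e_k(a')$. The new edge contributes $u_k(b)$ or $e_k(b)$. By (1), all of these are at most $u_k(b)$.

(ii) We use (F1). If $d\le r$, then $u_d(a')=u_d(a_i)\le e_d(a)<u_d(a)$ by (1). If $d=r+1$, then

$$c_r(a')=c_r(a_i)<1+\max_{d_j=r+1}c_r(a_j)\le c_r(a)-c_r(b).\qquad∎$$

### 3.3. Upper bound

**Theorem 3.4 (Upper bound).** *If $\mathrm{ord}(a),\mathrm{depth}(a),\max(a)\ge1$, then*

$$\mathcal N(a)\le 2_{\mathrm{ord}(a)-1}^{\ \mathrm{depth}(a)\log(\max(a)+1)}.$$

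*Proof.* Write $t=\mathrm{depth}(a)$ and $m=\max(a)$. If $\mathrm{ord}(a)=1$, every new edge is labelled 0 and can never be used. A reduction then walks down a branch of $a$, so $\mathcal N(a)<t\le t\log(m+1)$.

Otherwise take $r=\mathrm{ord}(a)-1$. Raising edge labels keeps every reduction sequence available, so we may assume that all edges of $a$ are labelled $r+1$. Induction on the tree then gives $e_k(a)=0$ for all $k$, and $c_r(a)\le m+m^2+\dots+m^t<(m+1)^t$. By Proposition 3.3, every step of a reduction from $a$ decreases the potential. Hence

$$\mathcal N(a)\le u_1(a)\le 2_{r-1}^{\,c_r(a)}\le 2_{r-1}^{(m+1)^t}=2_r^{\,t\log(m+1)}.\qquad∎$$

### 3.4. Skeletons with one edge

Game semantics calls for a sharper estimate on $n[\{d\}p]$. Given $p\ge1$, set

$$G(0)=0,\qquad G(j)=p\,(1+G(j-1))+1,$$

so that $G(n)=(p+1)(1+p+\dots+p^{n-1})$. The next statement implies [4, Theorem 4.17], where the top exponent is $G(n)+p^n$.

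**Theorem 3.5.** *If $n,p\ge1$ and $d\ge3$, then $\mathcal N(n[\{d\}p])\le 2_{d-3}^{G(n)}$.*

*Proof.* Take $r=d-2$. No step creates an edge labelled $d$, so in every reduct $a$ all such edges lead to the leaf $p$. Form $\hat a$ by replacing the label $j$ with $G(j)$ at every node that has an outgoing edge labelled $d$.

For a step $a\leadsto a'=a_i\cdot_{d_i-1}b$ we have $\hat b\prec\hat a$ and $\hat a'=\hat a_i\cdot_{d_i-1}\hat b$. We claim that $u_1(\hat a')<u_1(\hat a)$. For $d_i\le r+1$ this is Proposition 3.3.

If $d_i=d$, then $\hat a'=p[\{r+1\}\hat b]$, so $e_k(\hat a')=e_k(\hat b)=e_k(\hat a)$ for all $k$. Let $j$ be the root label of $a$. There is $X\ge1$ with $c_r(\hat a)=G(j)X$ and $c_r(\hat b)=G(j-1)X$. Thus

$$c_r(\hat a')=p\,(1+G(j-1)X)<G(j)X=c_r(\hat a),$$

and (F2) proves the claim.

Initially $\hat a=G(n)[\{d\}p]$, for which $c_r=G(n)$ and every $e_k$ is 0. Its potential is at most $2_{r-1}^{G(n)}$. ∎

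## 4. The potential and linear head reduction

### 4.1. Linear head reduction

**Head contexts** are given by $H::=[\,]\mid H\,N\mid\lambda x.H$. Read $H$ from the outside towards the hole, keeping a stack. At an application, push its argument. At $\lambda x$, if the stack is not empty, pop its top $N$ and call $(\lambda x,N)$ a **prime redex** of $H$. The arguments left on the stack are **pending**.

If $P_1,\dots,P_j$ are the pending arguments, top first, then a term $K$ in the hole has a type $A_1\to\dots\to A_j\to B$ with $P_i:A_i$. In particular $\mathrm{lv}(P_i)<\mathrm{lv}(K)$.

**Linear head reduction** [6] is the rule

$$H[x]\to_{\mathrm{lhr}}H[N]\qquad\text{if }(\lambda x,N)\text{ is a prime redex of }H,$$

where the bound variables of the new copy of $N$ are renamed. It is deterministic and does not increase the order. We write $\mathcal N(M)$ for the length of the reduction from $M$.

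**Remark 4.1.** The height in [4] is defined by $\mathrm h(MN)=\max(\mathrm h(M),\mathrm h(N)+1)$, with abstractions again free. No bound in terms of order and that height can hold. Take variables of type $o$ and set

$$C_0=x_0,\qquad C_{j+1}=(\lambda x_j.C_j)\,x_{j+1}.$$

For $q\ge1$, the term $C_q$ has order 1, and height 2 in that sense. Yet it takes $q$ steps, its head being successively $x_0,x_1,\dots,x_q$. The bound for general terms in [4, Section 5.5] therefore needs a height that also charges the head of an application, as ours does. The two heights agree on β-normal terms without constants, and ours is at most the height of the syntax tree.

### 4.2. Upper bound

**Proposition 4.2.** *If $r=\mathrm{ord}(M)\ge1$, then $\mathcal N(M)\le 2_{r-1}^{|M|}\le 2_r^{\mathrm h(M)}$.*

*Proof.* Let $H[K]$ be a reduct of $M$. When $N$ is $K$ or an argument of $H$, let $\langle N\rangle$ be the skeleton with root $|N|$ and with a root edge

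$$\{\mathrm{lv}(P)+1\}\langle P\rangle$$

for each prime redex $(\lambda y,P)$ of $H$ such that $y$ is free in $N$. This recursion is well founded, because the binders of the free variables of $P$ lie outside $\lambda y$. Extending $H$ at its hole does not change the skeletons of its arguments.

Let $S(H,K)$ be $\langle K\rangle$ with a further root edge $\{\mathrm{lv}(P)+1\}\langle P\rangle$ for each pending $P$. All edge labels are at most $r$, so $c_r$ is just the root label.

We follow the reduction by three transitions on pairs $(H,K)$, those of Krivine's machine [8]. Write $a$ and $a'$ for the skeletons $S$ before and after a transition.

- *From $(H,\lambda x.N)$ to $(H[\lambda x.[\,]],N)$.* The root label is unchanged. Every root edge of $a'$ is one of $a$, since an argument matched with $x$ was pending. By (F2), $u_1(a')\le u_1(a)$.

- *From $(H,KN_1\dots N_q)$ to $(H[[\,]N_1\dots N_q],K)$, where $K$ is not an application and $q\ge1$.* Let $b\prec a$ have root $\max_i|N_i|$. The root edges of $\langle N_i\rangle$ are among those of $b$, so $e_k(\langle N_i\rangle)\le u_k(\langle N_i\rangle)\le u_k(b)$ by (F2). Every root edge of $a'$ is a root edge of $b$ or leads to some $\langle N_i\rangle$. Hence $e_k(a')\le u_k(b)$ for all $k$. Also $c_r(a')+c_r(b)=|K|+\max_i|N_i|<c_r(a)$. Lemma 3.2 with $d=r+1$ gives $u_1(a')<u_1(a)$.

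- *From $(H,x)$ to $(H,N)$, where $(\lambda x,N)$ is a prime redex.* Put $d=\mathrm{lv}(N)+1$, and let $b\prec a$ have root 0. The skeleton $a$ has the root edge $\{d\}\langle N\rangle$. The skeleton $a'$ is $\langle N\rangle$ together with the pending edges of $a$, whose labels are less than $d$. By (F1) and (1), $u_d(a')=u_d(\langle N\rangle)\le e_d(a)<u_d(a)$. For $k<d$ we have $e_k(a')\le e_k(a)\le u_k(b)$. Lemma 3.2 gives $u_1(a')<u_1(a)$.

The first two transitions leave the whole term unchanged and move the hole to its head. The third is a step of linear head reduction. So $\mathcal N(M)$ is at most the potential of $S([\,],M)$. This skeleton is the leaf $|M|$, whose potential is at most $2_{r-1}^{|M|}$. ∎

### 4.3. Exact bounds

Suppose that $H[K]$ has type $o$. Typing then forces every abstraction of $H$ to belong to a prime redex. Contracting these from the outside in gives

$$H[K]=_\beta(KP_1\dots P_j)\theta.\tag{2}$$

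Here the $P_i$ are the pending arguments. The substitution $\theta$ depends only on $H$, acts on the variables bound by $H$, and satisfies $x\theta=N\theta$ for each prime redex $(\lambda x,N)$. In particular, linear head reduction preserves β-equality at type $o$.

**Lemma 4.3.** *Let $f:o\to o$ be a variable. If $M=_\beta f^q(*)$, then $\mathcal N(M[\mathrm{id}/f])\ge q$.*

*Proof.* We use induction on $q$, the case $q=0$ being trivial. By Proposition 4.2, $M$ reduces to some $H[K]$ with $K$ a constant or a free variable. By (2) and the Church–Rosser theorem, $K=f$ and there is one pending argument $P$, with $P\theta=_\beta f^{q-1}(*)$. Now

$$H[\mathrm{id}]\to_{\mathrm{lhr}}M':=H[\lambda z.P],\qquad M'=_\beta P\theta.$$

Substituting $\mathrm{id}$ for $f$ preserves reduction steps. So $M[\mathrm{id}/f]$ reaches $M'[\mathrm{id}/f]$ in at least one step, and the induction hypothesis applies to $M'$. ∎

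Let $T_0=o$ and $T_{j+1}=T_j\to T_j$. For $j\ge2$, let $\underline q_j=\lambda g\,z.\,g^q(z)$ be the Church numeral of type $T_j$. For $q\ge1$ we have $\underline q_{j+1}\,\underline s_j=_\beta\underline{s^q}_j$, whence

$$\underline q_j\ \underline2_{j-1}\cdots\underline2_2\ f\ {*}\ =_\beta\ f^{\,2_{j-2}^q}(*).\tag{3}$$

Let $\mathrm{Lgen}_n(h)$ be the largest norm of a term of order at most $n$ and height at most $h$.

**Theorem 4.4.** *For fixed $n\ge2$, $\mathrm{Lgen}_n(h)=2_n^{\Theta(h)}$.*

*Proof. Upper bound.* This is Proposition 4.2, since terms of order 0 do not reduce.

*Lower bound.* Set $D_0=\underline2_n$ and $D_{k+1}=\lambda x.D_k(D_k\,x)$. Then $D_k$ has height $2k+3$ and is β-equal to the numeral $2^{2^k}$. The term $D_k\,\underline2_{n-1}\cdots\underline2_2\,\mathrm{id}\,{*}$ has order $n$ and height $2k+4$. By (3) and Lemma 4.3, its norm is at least $2_n^k$. ∎

## 5. Visible pointer structures and their length

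### 5.1. Pointer structures and skeletons

We use Coquand's presentation [5]. A **visible pointer structure** has moves $0,\dots,L$ and pointers $\phi(i)\in V_i$ for $1\le i\le L$, where

$$V_0=\emptyset,\qquad V_1=\{0\},\qquad V_{i+1}=\{i\}\cup V_{\phi(i)}.$$

By induction, the members of $V_i$ are smaller than $i$ and have the opposite parity. Even moves belong to Opponent and odd moves to Player. The **depth** of a move is given by $\delta(0)=0$ and $\delta(i)=\delta(\phi(i))+1$.

The view available to the player of move $i$ consists of the members of $V_i$ and the targets of their pointers. It has length $2|V_i|-1$ for odd $i$ and $2|V_i|$ for even $i$, and playing move $i$ lengthens it by one. In [4], P-views have length at most $2n$ and O-views at most $2p+1$. These conditions therefore read

$$|V_i|\le m_i\quad(i\le L+1),\qquad\text{where } m_i=n\text{ for odd }i\text{ and }m_i=p\text{ for even }i.\tag{4}$$

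Let $N_d(n,p)$ be the largest length $L+1$ of a structure that satisfies (4) and whose moves have depth at most $d$.

**Proposition 5.1 (Simulation).** $N_d(n,p)\le\mathcal N(n[\{d\}p])+1$.

*Proof.* Given such a structure, define for $0\le i\le L+1$

$$b_i=(m_i-|V_i|)\bigl[\{d-\delta(l)\}b_l\ \big|\ l\in V_i\bigr],$$

and let $a_i$ be $b_i$ with its root label increased by one. Then $a_1=n[\{d\}p]$.

Let $1\le i\le L$ and $j=\phi(i)$. The root edge of $a_i$ leading to $b_j$ has label $d-\delta(i)+1\ge1$, so $a_i\leadsto b_j\cdot_{d-\delta(i)}b_i$. This reduct is $a_{i+1}$, because $m_{i+1}=m_j$ and $V_{i+1}=\{i\}\cup V_j$. ∎

### 5.2. Exact bounds

A term is **long normal** if it has the form $\lambda\vec x.\,y\,\vec P$, where $y$ is a variable or constant, $y\,\vec P$ has type $o$, and the members of $\vec P$ are long normal. The next lemma is the part of the correspondence of Danos, Herbelin and Regnier [6] that we need.

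**Lemma 5.2.** *Let $M,Q_1,\dots,Q_q$ be closed and long normal, with $q\ge1$ and $M\vec Q:o$. Suppose that $\mathrm{lv}(M)\le d$, $\mathrm h(M)\le n$, and $\mathrm h(Q_l)\le p$ for all $l$. Then $N_d(n,p)>\mathcal N(M\vec Q)$.*

*Proof.* Let $L=\mathcal N(M\vec Q)$. Let $K_0=M$, and let $K_i$ be the term placed in the hole at step $i$. Write $K_i=\lambda\vec x_i.E_{i+1}$ with $E_{i+1}:o$, and set $E_0={*}\,\vec Q$. By typing, the variables $\vec x_j$ form prime redexes with exactly the arguments of $E_j$.

For $1\le i\le L$, let $\phi(i)$ be the index $j$ such that the head of $E_i$ belongs to $\vec x_j$. Then $K_i$ is a copy of an argument of $E_{\phi(i)}$. We claim that for $0\le i\le L+1$:

- the free variables of $E_i$ belong to the lists $\vec x_l$ with $l\in V_i$;
- $\mathrm h(E_i)\le m_i-|V_i|+1$.

This is clear for $i=0,1$. If it holds up to some $i$ with $1\le i\le L$, then $j=\phi(i)\in V_i$. The free variables of $E_{i+1}$ lie in $\vec x_i$ or are free in $E_j$. Moreover

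$$\mathrm h(E_{i+1})\le\mathrm h(E_j)-1\le m_j-|V_j|=m_{i+1}-|V_{i+1}|+1.$$

This proves the claim. So $\phi$ is a visible pointer structure, and (4) holds because heights are positive. Finally $\mathrm{lv}(K_i)<\mathrm{lv}(K_{\phi(i)})$, which gives $\delta(i)\le d$. ∎

We now recover [4, Theorem 3.11].

**Theorem 5.3.** *For fixed $d\ge3$, $N_d(n,p)=2_{d-2}^{\Theta(n\log p)}$.*

*Proof.* Let $n\ge1$ and $p\ge2$.

*Upper bound.* We have $G(n)\le3(p^n-1)$. Proposition 5.1 and Theorem 3.5 give

$$N_d(n,p)\le 2_{d-3}^{3p^n}=2_{d-2}^{\,n\log p+\log3}.$$

*Lower bound.* With $x:T_{d-1}$ and $y_j:T_j$, consider the term of level $d$

$$M=\lambda x\,y_{d-2}\dots y_1.\ x^n(y_{d-2})\,y_{d-3}\cdots y_1\,{*}.$$

Church arithmetic, as in (3), gives

$$M\ \underline p_{d-1}\ \underline2_{d-2}\cdots\underline2_2\ f\ =_\beta\ f^q(*),\qquad q=2_{d-3}^{p^n}.$$

The term $M$ has height $n+1$, and the numerals have height at most $p+1$. Replace them by their long normal η-expansions. This raises heights by at most $d$, since a variable of level $j$ expands to height $j+1$.

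The displayed β-equality survives the replacement. Indeed, the new left-hand side has a β-normal form $f^{q'}(*)$, and $q'=q$ by confluence of βη-reduction. Substituting $\mathrm{id}$ for $f$ and applying Lemmas 4.3 and 5.2, we obtain

$$N_d(n+d+1,\ p+d+1)>2_{d-2}^{\,n\log p}.\qquad∎$$
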